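\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\meas}{meas}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\let\leq\leqslant
\let\geq\geqslant

\title{Weak Campana points in linear subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $s\geq n+2$ hyperplanes in general position in $\mathbf{P}^n_\Q$ and a set $M$ of vectors of intersection multiplicities. We prove an asymptotic formula for the number of rational points of bounded height, in a dense open subset, whose multiplicities at every prime lie in $M$. The set $M$ is arbitrary, provided that along each hyperplane alone it allows some positive multiplicity at most $m$. The number $s$ may be as large as $(1+\eta)n$, where $\eta=\eta(m)>0$. In particular, weak Campana points on these arrangements grow at the rate predicted by Moerman's extension of Manin's conjecture, and they satisfy weak approximation. The main tool is a Weyl inequality for sums of overlapping monomials whose strength does not depend on their degree.
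\end{abstract}
\maketitle

\section{Introduction}

Campana's theory of orbifolds leads one to count rational points that meet a divisor with prescribed multiplicities. We study this question for arrangements of hyperplanes. Let $R\geq1$, let $A$ be an $R\times s$ integer matrix with no vanishing $R\times R$ minor, and let $V\subset\mathbf{P}^{s-1}$ be the subspace $Ax=0$. The equations $x_i=0$ cut out $s$ hyperplanes in general position in $V\simeq\mathbf{P}^{s-R-1}$. Every arrangement of at least $n+2$ rational hyperplanes in general position in $\mathbf{P}^n$ is of this form.

We represent a point of $V(\Q)$ by a primitive integer vector $x$, of height $|x|=\max|x_i|$. Let $M\subset\N^s$ contain $0$. The point is an \emph{$M$-point} if no $x_i$ vanishes and $v_p(x)=(v_p(x_1),\ldots,v_p(x_s))$ lies in $M$ for every prime $p$. Weights $m_1,\ldots,m_s\geq2$ give rise to two standard choices of $M$. For \emph{Campana points} one takes the $w$ for which each $w_i$ is zero or at least $m_i$. For \emph{weak Campana points}, the notion used by Abramovich and V\'arilly-Alvarado \cite{AV}, one takes $0$ and all $w$ with $\sum w_i/m_i\geq1$. If all weights equal $m$, the first condition says that each $x_i$ is $m$-full, and the second that $x_1\cdots x_s$ is $m$-full.

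Van Valckenborgh \cite{VV} counted Campana points of weight $2$ on $x_1+\cdots+x_s=0$ for $s\geq5$. Higher weights and diagonal hypersurfaces are treated in \cite{BY,BBK}. For $s=3,4$ see Shute \cite{Sh} and Bernert and Diao \cite{BD}; the latter rely on the recently announced proof of Vojta's conjecture, which we do not use. Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTV} extended Manin's conjecture to Campana points, but left the weak ones without a prediction. Moerman \cite[Conjecture 1.4]{Mo} has since proposed a conjecture for general $M$-points. For weak Campana points it predicts many additional logarithms, which come from the intersections of the boundary components. This has been confirmed for toric boundaries \cite{St,Mo2}. To our knowledge, no case with these additional logarithms has been proved without a group action. Our first result supplies such cases for all weights and all $R$.

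\begin{theo}\label{theo:weak}
For every $m$ there is a constant $K(m)$ with the following property. Let $2\leq m_i\leq m$ and $s\geq K(m)R$. Put
$$a=\sum_{i=1}^s\frac1{m_i}-R,\qquad b=1-s+\#\Bigl\{w\in\N^s:\sum_{i=1}^s\frac{w_i}{m_i}=1\Bigr\}.$$
There are a dense open subset $V^\circ\subset V$ and a constant $C>0$ such that the number of weak Campana points of $V^\circ$ of height at most $B$ is asymptotic to $CB^a(\log B)^{b-1}$. These points satisfy weak approximation.
\end{theo}

The exponents are the predicted ones \cite[Theorem 1.7]{Mo}. For example, if $n$ is large, then outside a proper closed subset there are
$$(C+o(1))B^{(n-1)/2}(\log B)^{n(n+1)/2}$$
primitive solutions of $x_0+\cdots+x_n=0$ with $|x|\leq B$ and $x_0\cdots x_n$ squareful. A closed subset has to be removed: for odd $n$, the vectors $(y_0,-y_0,y_1,-y_1,\ldots)$ already give $\gg B^{(n+1)/2}$ solutions.

The method applies to very general $M$.

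\begin{definition}\label{def:bal}
We call $M$ \emph{$m$-balanced} if there is $\lambda\in[1/m,1]^s$ such that $\lambda\cdot w\geq1$ for all non-zero $w\in M$, and such that the set $E=\{w\in M:\lambda\cdot w=1\}$ satisfies
$$\sum_{w\in E}z_ww=(1,\ldots,1)\quad\text{for some real numbers }z_w>0.$$
We then put $a=\sum\lambda_i-R$ and $b=1+\#E-\rank E$.
\end{definition}

This condition is automatic if, for each $i$, the set $M$ contains one of $\mathbf{e}_i,2\mathbf{e}_i,\ldots,m\mathbf{e}_i$, where $\mathbf{e}_i$ is the $i$-th unit vector. To see this, minimise $\sum\lambda_i$ subject to $\lambda\cdot w\geq1$ for the finitely many minimal non-zero $w\in M$, and take a strictly complementary pair $(\lambda,z)$ of primal and dual solutions \cite{GoT}.

\begin{theo}\label{theo:main}
Let $M$ be $m$-balanced and let $s\geq K(m)R$. There is a dense open subset $V^\circ\subset V$, depending only on $A$ and $m$, in which the number of $M$-points of height at most $B$ is
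$$(C+o(1))B^a(\log B)^{b-1}.$$
The constant $C$ is positive if and only if $V^\circ$ contains an $M$-point.
\end{theo}

Section \ref{sec:points} describes $C$ as a sum of products of local densities. A suitable $M$ encodes binomial equations, so the theorem also counts rational points on linear sections of singular toric varieties. Here is one instance.

\begin{cor}\label{cor:segre}
For all large $r$, the variety
$$x_1+\cdots+x_r=y_1+\cdots+y_r,\qquad x_1\cdots x_r=y_1\cdots y_r$$
has an open subset with $(C+o(1))B^{r-1}(\log B)^{(r-1)^2}$ rational points of height at most $B$, where $C>0$.
\end{cor}

This is a hypersurface of degree $r$ in only $2r-1$ variables. For $r=3$ it is the Segre cubic, studied in \cite{VW,dlB}.

The difficulty is already visible for squareful products. The natural parametrisation is $x_i=c_iu_i^2\prod_{j\neq i}d_{ij}$ with $d_{ij}=d_{ji}$. It leads to an equation of degree $s+1$ in $s(s+1)/2$ variables, far too few for Birch's theorem \cite{Bi}. In contrast with \cite{VV,BY,BBDG}, the monomials share their variables, so the exponential sum does not factorise. Moreover, boxes of all shapes contribute to the main term, and we cannot afford to lose a logarithm in any of them. Theorem \ref{theo:minor} deals with these three problems.

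The constant $K(m)$ is effective but very large, and for Campana points with $R=1$ our range is much smaller than that of \cite{BY}. For equal weights the log Fano range is $s>mR$, and we do not reach all of it. We also do not compare $C$ with the constant proposed in \cite{Mo}.

\section{Outline of the proof}\label{sec:outline}

We write $\N=\{0,1,\ldots\}$, $\Z_0=\Z\setminus\{0\}$ and $e(\alpha)=\exp(2\pi i\alpha)$, and $\|\alpha\|$ is the distance from $\alpha$ to $\Z$. The columns of $A$ are $a_1,\ldots,a_s$. Products and exponentials of vectors are taken coordinatewise. Implied constants may depend on $A,M,\lambda,\varepsilon$ and on the data $c,W,\cD$ introduced below. They never depend on $B$ or on a box.

From now on we keep the notation of Definition \ref{def:bal}, we assume that $s/R$ is large in terms of $m$, and we put
$$k=3m,\qquad \Phi(B)=B^a(\log B)^{b-1},\qquad F=\{w\in\N^s:1<\lambda\cdot w\leq3\}.$$
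Every $w\in E\cup F$ has $\sum w_i\leq k$. For $G\subset E\cup F$ and $d=(d_w)_{w\in G}$, we write $d^G$ for the vector with coordinates $\prod_{w\in G}d_w^{w_i}$.

Let $\Theta(x)$ be the product of all the determinants
\begin{equation}\label{eq:theta}
\det\bigl(A(w^{(1)}x),\ldots,A(w^{(R)}x)\bigr),
\end{equation}
where $w^{(1)},\ldots,w^{(R)}\in\N^s$ are non-zero vectors with disjoint supports, each with coordinate sum at most $k$. Each determinant is a non-zero polynomial in at most $kR$ of the $x_i$. Any $s-R$ coordinates are independent on $V$, so $\Theta\neq0$ defines a dense open subset $V^\circ$ of $V$.

Let $\mathcal{C}$ be the set of primitive $c\in\Z_0^s$ with $v_p(c)\in M\setminus E$ for all $p$. For $c\in\mathcal{C}$, let $\cD_p^*(c)$ be the set of $d\in\Z_p^E$ for which $v_p(\prod d_w)$ is zero if $p\mid c_1\cdots c_s$, and is at most one otherwise. Sorting the primes by the value of $v_p(x)$, we see that the primitive $x\in\Z_0^s$ with all $v_p(x)\in M$ are given, each exactly once, by
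\begin{equation}\label{eq:param}
x=c\,d^E,\qquad c\in\mathcal{C},\quad d\in\Z_{>0}^E,\quad d\in\cD_p^*(c)\text{ for all }p.
\end{equation}
We call $c$ \emph{admissible} if $\Theta(c\,d^E)$ is not the zero polynomial in $d$. Only admissible $c$ give points of $V^\circ$.

As in \cite{VV}, we first count solutions for fixed $c$ by the circle method, then impose the local conditions, and finally sum over $c$. Variables indexed by $F$ will control the tails in the last two steps.

\section{Estimating the exponential sums}

Fix $c\in\Z_0^s$ and $G\in\{E,E\cup F\}$, and write $x=x(d)=c\,d^G$. A \emph{box} is a set $\cB=\Z^G\cap\prod_w[D_w,2D_w)$, where the $D_w\geq1$ are powers of $2$. We put $X_i=\prod_wD_w^{w_i}$, so that $|x_i|\asymp X_i$ on $\cB$. Probabilities and expectations refer to the uniform measure on $\cB$, under which the $d_w$ are independent.

Let $B\geq2$ and $\alpha\in(\R/\Z)^R$. We call $n\in\Z^s$ \emph{$H$-resonant} if it has at most $k$ non-zero entries, $|n|\leq H$ and $\|\alpha\cdot An\|\leq H/B$. Let $H(\alpha)$ be the least positive integer $H$ for which the vectors $An$, with $n$ $H$-resonant, span $\Q^R$. The unit vectors show that $H(\alpha)\leq B$.

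\begin{lem}\label{lem:H}
For $H\geq1$, the set of $\alpha$ with $H(\alpha)\leq H$ has measure $O(H^{(k+1)R}B^{-R})$. Each such $\alpha$ lies within $O(H^R/B)$ of a point of $q^{-1}\Z^R$ with $1\leq q\ll H^R$.
\end{lem}
\begin{proof}
There are $O(H^{kR})$ choices for $R$ vectors $n$ whose images $An$ are independent. For each choice, $\alpha\mapsto(\alpha\cdot An)_n$ preserves Haar measure on the torus, so these vectors are all resonant on a set of measure at most $(2H/B)^R$. The second assertion follows from Cramer's rule.
\end{proof}

\subsection{Major arcs}
Here $G=E$. Let $W$ be a smooth function with compact support in $(\R^\times)^s$. Let $\cD=\prod_p\cD_p$, where $\cD_p\subset\Z_p^E$ is compact and open, and equal to $\Z_p^E$ for almost all $p$.

A box is \emph{relevant} if $W(x(d)/B)\neq0$ for some real $d\in\prod[D_w,2D_w)$. Then $X_i\asymp B$ and $\#\cB=\prod X_i^{\lambda_i}\asymp B^{a+R}$. A relevant box is \emph{large} if $D_w\geq\log B$ for all $w$. Define $\pi:\R^E\to\R^s$ by $\pi\zeta=\sum\zeta_ww$. Its kernel $\cK$ has dimension $b-1$.

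\begin{lem}\label{lem:boxes}
There are $O((\log B)^{b-1})$ relevant boxes, and all but $o((\log B)^{b-1})$ of them are large.
\end{lem}
\begin{proof}
The vector $(\log D_w)$ lies within $O(1)$ of $(\log B)z+\cK$. So any $b-1$ of its entries that form a coordinate system on $\cK$ determine the box up to $O(1)$ choices. This gives the first bound. If $\zeta_w$ vanishes on $\cK$, then $D_w\asymp B^{z_w}$. Otherwise $\zeta_w$ belongs to such a coordinate system, and $D_w<\log B$ leaves only $O(\log\log B)$ values for $D_w$.
\end{proof}

The polytope $\{\zeta\in\cK:\zeta_w\geq-z_w\text{ for all }w\}$ is bounded, because $\sum\zeta_w=\lambda\cdot\pi\zeta$. Let $v>0$ be its volume, with $v=1$ if $b=1$. Let $\nu_c$ be the image of the measure $v\exp(\lambda\cdot\pi\zeta)\,d\zeta$ on $\cK^\perp$ under the proper map $\zeta\mapsto c\exp(\pi\zeta)$ to $(\R^\times)^s$. For $r\in(\Q/\Z)^R$ and $\beta\in\R^R$ put
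$$\sigma(r)=\int_{\cD}e(r\cdot Ax(d)),\qquad I(\beta)=\int W(x)e(\beta\cdot Ax)\,d\nu_c(x),$$
the first integral being taken with respect to the Haar probability measure on $\prod_p\Z_p^E$.

\begin{prop}\label{prop:major}
Let $\alpha=r+\beta/B$, with $r$ fixed and $\beta$ bounded. Summing over the $d\in\cD$ that lie in large boxes, we have, uniformly in $\beta$,
$$\sum_dW(x/B)e(\alpha\cdot Ax)=(\sigma(r)I(\beta)+o(1))B^R\Phi(B).$$
\end{prop}
\begin{proof}
Put $g(d)=W(x/B)e(\beta\cdot Ax/B)$, so that $\partial g/\partial d_w\ll1/D_w$. We split the sum into residue classes to a fixed modulus. A large box then contributes $\sigma(r)$ times the integral of $g$ over the real box, with an error $O(\#\cB/\log B)$. By Lemma \ref{lem:boxes}, it remains to integrate $g$ over $[1,\infty)^E$.

Substitute $d_w=B^{z_w}\exp\zeta_w$. Then $x/B=c\exp(\pi\zeta)$, and the Jacobian is $B^{a+R}\exp(\lambda\cdot\pi\zeta)$. The component of $\zeta$ in $\cK^\perp$ is bounded on the support of $g$. The conditions $\zeta_w\geq-z_w\log B$ confine the component in $\cK$ to a region of volume $(v+o(1))(\log B)^{b-1}$.
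\end{proof}

\subsection{Minor arcs}\label{sec:minor}
Let $\cB$ be any box with $X_i\leq B$ for all $i$, and put
$$t=\prod_{i=1}^s(B/X_i)^{4k/s}.$$
The following estimate is the core of the paper.

\begin{theo}\label{theo:minor}
There is a set $\cB^+\subset\cB$, containing every $d\in\cB$ with $\Theta(x)\neq0$, with the following property. Let $P_w$, for $w\in G$, be arithmetic progressions. Let $\varphi$ be a function of at most $kR$ of the $x_i$, with $|\varphi|\leq1$. Then
$$S(\alpha)=\E\Bigl[1_{\cB^+}(d)\,\varphi(x)\prod_w1_{P_w}(d_w)\,e(\alpha\cdot Ax)\Bigr]\ll(\E|\varphi|^2)^{1/2}H(\alpha)^{-(k+2)R}$$
whenever $H(\alpha)\geq t^8$, uniformly in the $P_w$ and in $\varphi$.
\end{theo}

We may assume $t\leq B^{1/2}$, since otherwise there is no such $\alpha$. Before starting the proof we record two consequences. By Lemma \ref{lem:H} and dyadic summation,
\begin{equation}\label{eq:tail}
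\int_{H(\alpha)\geq H}|S(\alpha)|\,d\alpha\ll(\E|\varphi|^2)^{1/2}H^{-1}B^{-R}\qquad(H\geq t^8).
\end{equation}
Where $H(\alpha)<t^8$ we use the trivial bound. For $s\geq64mk(k+1)R$ this gives
\begin{equation}\label{eq:total}
\int_{(\R/\Z)^R}|S(\alpha)|\,d\alpha\ll(\E|\varphi|^2)^{1/2}B^{-R}\prod_i(B/X_i)^{1/(2m)}.
\end{equation}

\subsubsection{Choosing the variables}
A single variable $d_w$ may be too short to give any useful saving. We therefore collect many variables into one. We use the familiar passage to a spread subfamily from the theory of sunflowers (see \cite{ALWZ}). The \emph{weight} of a subset of $G$ is the sum of $\log D_w/\log B$ over its elements. For each $i$, the vectors with $w_i\neq0$ have total weight at most $1$.

\begin{lem}\label{lem:kernels}
There is $\gamma\in(0,1)$, depending only on $k$, for which the following exist: a colouring of $\{1,\ldots,s\}$ with the colours $1$ and $2$; at least $\gamma s$ disjoint non-empty sets $I_j$, called kernels, each consisting of at most $k$ indices $i$ with $X_i\geq B/t$; and for each $j$ either one set $G_{j,1}\subset G$ or two disjoint sets $G_{j,1},G_{j,2}\subset G$, called its groups. They satisfy:
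\begin{enumerate}
\item[(a)] every group has weight at least $2\gamma$;
\item[(b)] the vectors in the groups of $j$ have a common restriction $\tau_j$ to $I_j$, with no zero entry, and they vanish on all other kernels;
\item[(c)] if $j$ has one group, it consists of a single vector, with support $I_j$; if $j$ has two groups and $w\in G_{j,\ell}$, then every index in $\supp w\setminus I_j$ has colour $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Call $i$ bad if $X_i<B/t$. There are at most $s/(4k)$ bad indices, and the others have $X_i\geq B^{1/2}$. Hence $G$ has weight at least $3s/(8k)$.

We choose provisional kernels greedily. Suppose that those chosen so far contain at most $s/(16k)$ indices in all. The vectors vanishing on these and on the bad indices have weight at least $s/(16k)$. Among them there is a family $\cP$, of weight at least $1/(16k^2)$, with a common non-zero entry at some index. Let $I$ consist of this index, and put $\rho=16^{-k-1}/(4k^2)$.

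Suppose that for some $i\notin I$ the vectors with $w_i\neq0$ carry more than a proportion $\rho$ of the weight of $\cP$. We then add $i$ to $I$ and replace $\cP$ by the heaviest subfamily with a common non-zero entry at $i$. Since $I\subset\supp w$ for $w\in\cP$, this process stops with $\#I\leq k$. The final family has weight $\Omega\geq(\rho/k)^k/(16k^2)$. Call $I$ simple if a vector with support exactly $I$ carries at least half of this weight; that vector is then its group. In this way we obtain at least $s/(16k^2)$ disjoint provisional kernels.

Now colour the indices uniformly at random, and select each provisional kernel with probability $1/2$, all choices being independent. For a kernel $I$ that is not simple, let its $\ell$-th group consist of those $w\in\cP$ for which $\supp w\setminus I$ is non-empty, has colour $\ell$ throughout, and meets no selected kernel. The expected weight of this group is at least $4^{-k}\Omega/2$.

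Fix $w\in\cP$. At most $k^2$ indices lie in $\supp w\setminus I$ or in a provisional kernel meeting it. The membership of $w$ in the group is independent of that of any vector vanishing at those indices. So the variance of the weight is at most $k^2\rho\Omega^2$. By Chebyshev's inequality, with probability at least $1/2$ both groups have weight at least $4^{-k-1}\Omega$. This event is independent of whether $I$ is selected.

We keep the selected kernels that are simple or for which this event occurs. Each provisional kernel is kept with probability at least $1/4$, so some outcome keeps at least $s/(64k^2)$ of them. They satisfy (a), (b) and (c) for a suitable $\gamma$.
\end{proof}

Let $h_j$ be the largest entry of $\tau_j$, and let $I_j'\subset I_j$ be the set where it is attained. Put
$$T_j=\sum_{i\in I_j'}x_ia_i\in\Z^R.$$
We define $\cB^+$ as the set of $d\in\cB$ for which any $R$ of the $T_j$ are linearly independent. By \eqref{eq:theta} it contains all $d$ with $\Theta(x)\neq0$. A variable in a group of $j$ multiplies $T_j$ by a non-zero scalar and does not occur in the other $T_{j'}$. Hence \emph{membership of $\cB^+$ does not depend on the variables in the groups}.

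\subsubsection{Two auxiliary lemmas}

\begin{lem}\label{lem:GT}
Given $n$ and $D$, there is $C$ with the following property. Let $0<\delta<1/2$ and $N_1,\ldots,N_n\geq\delta^{-C}$. Let $y$ be uniform on the integer points of $\prod[1,N_j]$, and let $f=\sum\theta_\mu y^\mu$ be a real polynomial of degree at most $D$.
\begin{enumerate}
\item[(i)] If $n=1$, $D\geq1$ and $e(f(y))$ has mean at least $\delta$ in modulus, then $\|q\theta_D\|\leq\delta^{-C}N_1^{-D}$ for some $1\leq q\leq\delta^{-C}$.
\item[(ii)] If $\eta\leq\delta^C$ and $\|f(y)\|\leq\eta$ with probability at least $\delta$, then there is $1\leq q\leq\delta^{-C}$ with $\|q\theta_\mu\|\leq\eta\delta^{-C}N^{-\mu}$ for all $\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is Weyl's inequality in the form of \cite[Lemma 4.4]{GT}. For $n=1$ and $\mu\neq0$, part (ii) is \cite[Lemma 4.5]{GT}, after multiplying $q$ by $D!$ to pass from binomial coefficients to monomials. The bound for $\mu=0$ follows by evaluating $qf$ at one point where $\|f\|\leq\eta$.

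For $n>1$ write $f=\sum_jf_j(y')y_n^j$. For a proportion at least $\delta/2$ of the $y'$, the one-variable case gives $\|qf_j(y')\|\leq\eta\delta^{-C'}N_n^{-j}$ for all $j$. We fix the most frequent $q$, apply the induction hypothesis to each $qf_j$, and multiply the resulting integers.
\end{proof}

The next lemma compares a product of many variables with a uniform variable. The loss is a small power of the resolution $Q$, and not of the size of the product. This is why no logarithm of $B$ will be lost.

\begin{lem}\label{lem:cells}
Let $y$ be a product of distinct variables $d_w$, let $Y$ be the product of the corresponding $D_w$, and put $N=2^{\#G}Y$. Let $1\leq q\leq Q$ be integers. Then $\{1,\ldots,N\}$ can be partitioned into cells such that two elements of a cell are congruent modulo $q$ and differ by $O(Y/Q)$, and such that $y$ lies in a cell $\Gamma$ with probability $O(Q^\varepsilon\#\Gamma/N)$. If $y$ has one factor, or if $Y\leq Q^{2\#G}$, the cells may be taken to be points.
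\end{lem}
\begin{proof}
The last assertion follows from the divisor bound. If $Y>Q^{2\#G}$, then some factor $d_w$ has $D_w>Q^2$. Cut $(0,N]$ into $Q$ equal intervals, and cut these into classes modulo $q$. Each cell has $\asymp N/(qQ)$ elements.

Fix $y'=y/d_w$. For $y$ to lie in a given cell, $d_w$ must lie in an interval of length $O(D_w/Q)$ and in one class modulo $q/\gcd(q,y')$. This has probability $O(\gcd(q,y')/(qQ))$. Any one variable is divisible by a given $l$ with probability at most $2/l$. Hence $\E\gcd(q,y')\leq(2\sum_{l\mid q}1)^{\#G}\ll Q^\varepsilon$.
\end{proof}

\subsubsection{Proof of Theorem \ref{theo:minor}}
Fix $\alpha$ with $H=H(\alpha)\geq t^8$. We may assume that $H$ is large. By the minimality of $H$ there is a non-zero $\xi\in\Q^R$ such that
\begin{equation}\label{eq:xi}
\xi\cdot An=0\quad\text{for every $(H-1)$-resonant }n.
\end{equation}

Remove from the groups all vectors that are non-zero at an index on which $\varphi$ depends. Their total weight is at most $kR$. After discarding at most $kR/\gamma$ kernels, every remaining group still has weight at least $\gamma$. Let $\mathcal{J}$ index the remaining kernels, so that $\#\mathcal{J}\geq\gamma s-kR/\gamma$.

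Since $H\leq B$, in each remaining group $G_{j,\ell}$ we can choose either one vector with $D_w\geq H^\gamma$, or a set of vectors with $H^\gamma\leq\prod D_w\leq H^{2\gamma}$. We call the chosen variables \emph{active} and write $u_{j,\ell}$ for their product. All other variables are \emph{passive}.

Fix the passive variables. This fixes $1_{\cB^+}$ and $\varphi$. The factor $e(\alpha\cdot\sum_{i\in I_j}x_ia_i)$ is a polynomial phase $f_j(u_j)$, where $u_j$ is $u_{j,1}$ or $u_{j,1}u_{j,2}$. If $j$ has one group, say $\{w\}$, put $\Psi_j=|\E\,1_{P_w}(d_w)f_j(d_w)|$. If $j$ has two groups, define $\Psi_j\geq0$ by
\begin{equation}\label{eq:box}
\Psi_j^4=\E\,f_j(u_{j,1}u_{j,2})\overline{f_j(u_{j,1}'u_{j,2})}\;\overline{f_j(u_{j,1}u_{j,2}')}f_j(u_{j,1}'u_{j,2}'),
\end{equation}
where the dashes denote independent copies. In both cases $\Psi_j\in[0,1]$ depends only on the passive $d_w$ for which $\supp w$ meets $I_j$.

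The active variable of a kernel with one group occurs in no other factor, so averaging over it gives a number of modulus $\Psi_j$. Split the other active variables into two classes according to $\ell$. By (c), each $x_i$ with $i$ outside the kernels of $\mathcal{J}$ depends on only one class. The rest of the average therefore has the shape $\E\,g_1g_2\prod f_j$, where $|g_\ell|\leq1$ and $g_\ell$ depends only on class $\ell$. Two applications of Cauchy's inequality remove $g_1$ and $g_2$, and the resulting average is the product of the expressions \eqref{eq:box}. Thus
\begin{equation}\label{eq:product}
|S(\alpha)|\leq\E\Bigl[|\varphi|\,1_{\cB^+}\prod_{j\in\mathcal{J}}\Psi_j\Bigr].
\end{equation}

\begin{lem}\label{lem:one}
There is $\kappa>0$, depending only on $k$, such that $\E[\Psi_j1_{\xi\cdot T_j\neq0}]\leq2H^{-\kappa}$ for every $j\in\mathcal{J}$, once $H$ is large.
\end{lem}
\begin{proof}
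We drop the index $j$ and put $\delta=H^{-\kappa}$. The exponents $C_0,C_1,C_2$ below depend only on $k$. Every range to which we apply Lemma \ref{lem:GT} exceeds a power of $H$ whose exponent depends only on $k$. Its hypotheses therefore hold if $\kappa$ is small enough in terms of $k$. Let $U\geq H^\gamma$ be the product of the $D_w$ over the active variables of this kernel. Write $T=u^hL$, where $L\in\Z^R$ depends only on passive variables. The phase of $f$ has degree at most $h$, and the coefficient of $u^h$ is $\alpha\cdot L$.

\emph{Step 1.} We claim that $\Psi\geq\delta$ implies
\begin{equation}\label{eq:step1}
\|q_1\,\alpha\cdot L\|\leq\delta^{-C_1}U^{-h}\quad\text{for some }1\leq q_1\leq\delta^{-C_1}.
\end{equation}
If there is one group, then $P_w\cap[U,2U)$ has at least $\delta U$ terms, and its common difference is at most $2/\delta$. We parametrise it and apply Lemma \ref{lem:GT}(i).

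Suppose that there are two groups. By Lemma \ref{lem:cells}, the law of $u_\ell$ is at most $O(H^\varepsilon)$ times the uniform law on an interval $[1,N_\ell]$, and $N_1N_2\geq U$. For either $\ell$, the expression \eqref{eq:box} is an average over $u_\ell,u_\ell'$ of a non-negative quantity. So we can replace the two laws by uniform ones in turn, and the resulting average is at least $\delta^5$. For a proportion at least $\delta^6$ of the pairs $(u_2,u_2')$, the mean of $f(u_1u_2)\overline{f(u_1u_2')}$ over $u_1$ is then at least $\delta^3$ in modulus. For these pairs Lemma \ref{lem:GT}(i) gives
$$\|q_0(\alpha\cdot L)(u_2^h-u_2'^{\,h})\|\leq\delta^{-C_0}N_1^{-h},\qquad1\leq q_0\leq\delta^{-C_0}.$$
Fixing the most frequent $q_0$ and applying Lemma \ref{lem:GT}(ii) proves \eqref{eq:step1}.

\emph{Step 2.} For each non-zero $\varsigma\in\{0,\ldots,k\}^{I'}$, let $y_\varsigma$ be the product of the passive $d_w$ with $w|_{I'}=\varsigma$. Let $Y_\varsigma$ be the corresponding product of the $D_w$. The $y_\varsigma$ are independent, there are at most $k_0=(k+1)^k$ of them, and
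$$x_i=c_iu^h\prod_\varsigma y_\varsigma^{\varsigma_i},\qquad X_i=U^h\prod_\varsigma Y_\varsigma^{\varsigma_i}\qquad(i\in I').$$
Fix those $y_\varsigma$ for which $Y_\varsigma\leq H^{1/(8kk_0)}$. Let $y$ be the vector of the remaining ones, which may be empty. Collecting equal monomials, we obtain
$$L(y)=\sum_\mu(An_\mu)y^\mu,$$
where each $n_\mu\in\Z^s$ is supported on $I'$. The degree and the number of variables of $L$ are bounded in terms of $k$. Since $BH^{-1/8}\leq X_i\leq B$ for $i\in I'$, every $\mu$ that occurs satisfies
\begin{equation}\label{eq:sizes}
|n_\mu|\ll H^{1/8},\qquad U^hY^\mu\geq BH^{-1/4},\qquad|n_\mu|U^hY^\mu\ll B.
\end{equation}
If $\xi\cdot An_\mu=0$ for all $\mu$, then $\xi\cdot T=0$ and there is no contribution. So it suffices to prove the following: if \eqref{eq:step1} holds with probability at least $\delta$ in $y$, then $\xi\cdot An_\mu=0$ for all $\mu$.

\emph{Step 3.} Under this assumption, some fixed $q_1$ satisfies \eqref{eq:step1} with probability at least $\delta^{C_1+1}$. By Lemma \ref{lem:H} we have $\alpha=r+\beta$, where $qr\in\Z^R$ with $q\ll H^R$, and $\beta\ll H^R/B$. Apply Lemma \ref{lem:cells} to each coordinate of $y$, with this $q$ and with $Q=H^{R+2}$.

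Let $y$ and $y'$ lie in the same product of cells. Then $L(y)\equiv L(y')\bmod q$, and $L(y)-L(y')\ll BU^{-h}/Q$ by \eqref{eq:sizes}. Hence
$$\|q_1\alpha\cdot(L(y)-L(y'))\|\ll q_1H^{-2}U^{-h}.$$
So $\|q_1\alpha\cdot L\|\leq2\delta^{-C_1}U^{-h}$ throughout every product of cells that meets the event. By Lemma \ref{lem:cells}, the union of these products has \emph{uniform} measure at least $\delta^{C_1+2}$. Lemma \ref{lem:GT}(ii) now gives $1\leq q_2\leq\delta^{-C_2}$ with
$$\|\alpha\cdot A(q_1q_2n_\mu)\|\leq\delta^{-C_2}U^{-h}Y^{-\mu}\leq\delta^{-C_2}H^{1/4}/B$$
for all $\mu$. If $\kappa(C_1+C_2)\leq1/2$, then every $q_1q_2n_\mu$ is $(H-1)$-resonant. By \eqref{eq:xi} we get $\xi\cdot An_\mu=0$, as required.
\end{proof}

We can now finish the proof of the theorem. On $\cB^+$, at most $R-1$ of the $T_j$ are orthogonal to $\xi$. Therefore
$$1_{\cB^+}\prod_{j\in\mathcal{J}}\Psi_j\leq\sum_{\substack{\mathcal{J}_0\subset\mathcal{J}\\\#\mathcal{J}_0=R-1}}\ \prod_{j\in\mathcal{J}\setminus\mathcal{J}_0}\Psi_j1_{\xi\cdot T_j\neq0}.$$
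Finner's inequality \cite{Fi} states that $\E\prod g_j\leq\prod(\E g_j^k)^{1/k}$ for non-negative functions $g_j$ of independent variables, provided that each variable occurs in at most $k$ of them. It applies here, because $\supp w$ meets at most $k$ kernels. Combining it with \eqref{eq:product}, Cauchy's inequality and Lemma \ref{lem:one}, we obtain
$$S(\alpha)\ll(\E|\varphi|^2)^{1/2}H^{-\kappa(\gamma s-kR/\gamma-R)/(2k)}.$$
As $\gamma$ and $\kappa$ depend only on $k$, the exponent is at most $-(k+2)R$ when $s\geq K(m)R$. \qed

\section{Back to the counting problem}

We keep $c\in\Z_0^s$ fixed. By a \emph{solution} we mean a vector $d$ of positive integers with $Ax(d)=0$ and $\Theta(x(d))\neq0$.

\begin{lem}\label{lem:upper}
Let $G=E\cup F$. There is $\delta>0$ such that, for all $T\geq1$, there are $O(T^{-\delta}\Phi(B))$ solutions with $|x|\leq B$ for which $\min_i|x_i|\leq B/T$ or $\max_{w\in F}d_w\geq T$. In particular, there are $O(\Phi(B))$ solutions with $|x|\leq B$.
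\end{lem}
\begin{proof}
We have $\#\cB=\prod_iX_i^{\lambda_i}\prod_{w\in F}D_w^{1-\lambda\cdot w}$. By orthogonality, \eqref{eq:total} and $\lambda_i\geq1/m$, a box with all $X_i\leq B$ contains
$$\ll B^a\prod_i(X_i/B)^{1/(2m)}\prod_{w\in F}D_w^{1-\lambda\cdot w}$$
solutions. Given the $X_i$ and the $D_w$ with $w\in F$, there are $O((\log B)^{b-1})$ boxes. These parameters are powers of $2$, and $\lambda\cdot w>1$ on $F$, so it remains to sum geometric series.
\end{proof}

From here on $G=E$; the lemma covers this case on taking $d_w=1$ for $w\in F$. We define local densities by
$$\sigma_p(c,\cD_p)=\lim_{l\to\infty}p^{lR}\meas\{d\in\cD_p:Ax(d)\equiv0\bmod p^l\},\qquad
\int W\,d\omega_c=\lim_{\eta\to0}\eta^{-R}\int_{|Ax|\leq\eta/2}W\,d\nu_c.$$

\begin{theo}\label{theo:smooth}
Let $c$ be admissible, and let $W$ and $\cD$ be as in Proposition \ref{prop:major}. Then these limits exist, $\omega_c$ is a Radon measure on $(\R^\times)^s$, the product of the $\sigma_p$ converges absolutely, and
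$$\sum_{\text{solutions }d\in\cD}W(x/B)=\Bigl(\int W\,d\omega_c\prod_p\sigma_p(c,\cD_p)+o(1)\Bigr)\Phi(B).$$
\end{theo}
\begin{proof}
We apply Section \ref{sec:minor} with a fixed multiple of $B$ in place of $B$, so that it covers all relevant boxes, with $t\ll1$. By \eqref{eq:total} each of them contains $O(B^a)$ solutions. By Lemma \ref{lem:boxes} we may restrict to large boxes.

Since $c$ is admissible, each factor \eqref{eq:theta} of $\Theta$ vanishes on a large box with probability $O(1/\log B)$. Take for $\varphi$ the indicator of its vanishing. Then \eqref{eq:total} shows that only $O(B^a(\log B)^{-1/2})$ points of $\cB^+$ satisfy $Ax=0$ and $\Theta(x)=0$. Up to $o(\Phi(B))$, our sum is therefore $\int S^+(\alpha)\,d\alpha$, where
$$S^+(\alpha)=\sum_{\cB\text{ large}}\ \sum_{d\in\cB^+\cap\cD}W(x/B)e(\alpha\cdot Ax).$$

Let $\mathfrak{M}(Q)$ be the set of $r+\beta/B$, where $r$ has denominator at most $Q$ and $|\beta|\leq Q$. Outside it $H(\alpha)\gg Q^{1/R}$, by Lemma \ref{lem:H}. We split $\cD$ into residue classes and remove $W$ by partial summation in each box. For large fixed $Q$, the bound \eqref{eq:tail} then gives
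$$\int_{\alpha\notin\mathfrak{M}(Q)}|S^+(\alpha)|\,d\alpha\ll Q^{-1/R}\Phi(B).$$
In the same way, \eqref{eq:total} gives $\int|S^+|\ll\Phi(B)$.

Replacing $\cB^+$ by $\cB$ changes $S^+$ by $o(B^R\Phi(B))$. So Proposition \ref{prop:major} evaluates $S^+$ on $\mathfrak{M}(Q)$. Letting $B\to\infty$, we find that $\sum|\sigma(r)|\int|I(\beta)|\,d\beta$, truncated at $Q$, is bounded independently of $Q$. We may choose $\cD$ with $\sigma(0)=1$, or $W$ with $I(0)>0$. Hence $\int I$ and $\sum\sigma(r)$ each converge absolutely. Letting $Q\to\infty$, we obtain the asymptotic formula with constant $\sum_r\sigma(r)\int I(\beta)\,d\beta$.

By the Chinese remainder theorem and orthogonality, the series equals $\prod_p\sigma_p(c,\cD_p)$. The function $I$ is the Fourier transform of the image of $W\nu_c$ under $A$. That image thus has a continuous density, whose value at $0$ is $\int I$. This is the limit defining $\int W\,d\omega_c$. It is a positive linear functional of $W$, so it is given by a Radon measure.
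\end{proof}

We next pass to a sharp cut-off and impose conditions at all primes. A product with a vanishing factor is understood to be zero.

\begin{prop}\label{prop:sieve}
Let $c\in\mathcal{C}$ be admissible, and let $W\geq0$ be bounded and continuous on $(\R^\times)^s$. Let $\cD_p\subset\Z_p^E$ be compact and open, with $\cD_p=\cD_p^*(c)$ for almost all $p$. Then
$$\sum_{\substack{\text{solutions }d\in\prod\cD_p\\|x|\leq B}}W(x/B)=\Bigl(\int_{|x|\leq1}W\,d\omega_c\prod_p\sigma_p(c,\cD_p)+o(1)\Bigr)\Phi(B).$$
The constant is finite, and it is positive if each of its factors is.
\end{prop}
\begin{proof}
Since $(1,\ldots,1)$ lies in the image of $\pi$, dilation by $\rho>0$ multiplies $\nu_c$ by $\rho^{a+R}$ and $\omega_c$ by $\rho^a$. The dilates of a compact subset of $\{|x|=1\}$ are disjoint, so that set has $\omega_c$-measure zero.

First impose only the conditions at primes $p\leq T$. We approximate $W1_{|x|<1}$ from below, and $W\prod_i1_{1/T'\leq|x_i|\leq1}$ from above, by smooth functions of compact support, and we let $T'\to\infty$. Theorem \ref{theo:smooth} and Lemma \ref{lem:upper} give the stated formula with $\cD_p$ replaced by $\Z_p^E$ for $p>T$. By the same lemma the constant is finite.

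Let $T$ be large, and suppose that $d\notin\cD_p$ for some $p>T$. Then $p^2\mid\prod d_w$. Remove two factors $p$, say from $d_w$ and $d_{w'}$, where $w=w'$ is allowed. Since $w+w'\in F$, we can restore $x$ by introducing the variable $d_{w+w'}=p$. By Lemma \ref{lem:upper} there are $O(T^{-\delta}\Phi(B))$ such $d$. The formula follows on letting $T\to\infty$.

Suppose finally that all factors are positive. By absolute convergence, the constant for the problem with no local conditions is then positive. Imposing the conditions at $T<p\leq T'$ multiplies it by $\prod_{T<p\leq T'}\sigma_p(c,\cD_p)/\sigma_p(c,\Z_p^E)$, and changes it by $O(T^{-\delta})$. So the infinite product of these ratios is positive.
\end{proof}

\section{$M$-points on $V$}\label{sec:points}

\subsection{The asymptotic formula}
We prove a form of the main theorem that also describes the distribution of the points. Let $W\geq0$ be bounded and continuous on $(\R^\times)^s$. Let $\Omega_p\subset\Z_p^s$ be compact and open, and equal to $\Z_p^s$ for almost all $p$. For admissible $c\in\mathcal{C}$ put
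$$\cD_p(c)=\{d\in\cD_p^*(c):c\,d^E\in\Omega_p\},\qquad C_c=\int_{|x|\leq1}W\,d\omega_c\prod_p\sigma_p(c,\cD_p(c)).$$

\begin{theo}\label{theo:dist}
The series $\sum_cC_c$ converges. Summing over the primitive vectors $x\in\prod\Omega_p$ with $|x|\leq B$ that represent $M$-points of $V^\circ$, we have
$$\sum_xW(x/B)=\Bigl(\sum_cC_c+o(1)\Bigr)\Phi(B).$$
\end{theo}
\begin{proof}
By \eqref{eq:param} and Proposition \ref{prop:sieve}, it suffices to bound the contribution of large $c$. Every $w\in\N^s$ with $\lambda\cdot w>1$ is a sum of elements of $F$. Indeed, if $\lambda\cdot w>3$, then since $\lambda_i\leq1$ we can split off a vector $w'$ with $1<\lambda\cdot w'\leq2$, and continue by induction.

So each $c\in\mathcal{C}$ equals $d^F$ for some positive integers $d_w$, up to the signs of its coordinates. For given $T$, all but finitely many $c$ require some $d_w\geq T$. By Lemma \ref{lem:upper}, applied to each vector of signs, these $c$ together contribute $O(T^{-\delta}\Phi(B))$.
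\end{proof}

Taking $W=1$ and $\Omega_p=\Z_p^s$ gives the formula of Theorem \ref{theo:main}, with $C=\frac12\sum_cC_c$. As in \cite{VV}, the limiting distribution is a countable sum of product measures.

\subsection{Positivity of the constant}
Call a zero of $d\mapsto A(c\,d^E)$ non-singular if the Jacobian matrix has rank $R$ there. The implicit function theorem, over $\Q_p$ and over $\R$, gives the following criterion when combined with Proposition \ref{prop:sieve}.

\begin{lem}\label{lem:pos}
Let $c\in\mathcal{C}$ be admissible. Suppose that there is a non-singular zero in every $\cD_p(c)$, and one in $\R_{>0}^E$ with $|x|<1$ and $W(x)>0$. Then $C_c>0$.
\end{lem}

\begin{proof}[End of the proof of Theorem \ref{theo:main}]
If $C>0$, then $V^\circ$ certainly contains $M$-points. Conversely, let $x=c\,d^E$ be one, written as in \eqref{eq:param}. Then $c$ is admissible.

We have $\sum z_w=\sum\lambda_i\geq s/m$, and the $w\in E$ that are non-zero at a given index contribute at most $1$ to this sum. Since $s>m^2R$, we can greedily choose $R$ vectors in $E$ with disjoint supports. Now $d_w\,\partial(Ax)/\partial d_w=A(wx)$. So the corresponding minor of the Jacobian is a non-zero multiple of a factor of $\Theta(x)$, and $d$ is a non-singular zero. Replacing $d_w$ by $\rho^{z_w}d_w$ with $\rho>0$ small gives a real non-singular zero with $|x|<1$. Lemma \ref{lem:pos} now shows that $C>0$.
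\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:segre}]
Take $s=2r$ and $A=(1,\ldots,1,-1,\ldots,-1)$. Let $M$ consist of the $w$ whose first $r$ and last $r$ entries have the same sum. This set is $2$-balanced, with $\lambda_i=1/2$. The set $E$ consists of the $r^2$ vectors $\mathbf{e}_i+\mathbf{e}_{r+j}$, and it has rank $2r-1$. We apply Theorem \ref{theo:dist}, taking for $W$ the indicator of the orthants in which the two products have the same sign.

For positivity, let both halves of $c$ equal $(1,-1,1,\ldots,1)$. Any $s-1$ coordinates of $c\,d^E$ are algebraically independent, so $c$ is admissible. The point $d=(1,\ldots,1)$ is a zero, and the derivative there with respect to the variable indexed by $\mathbf{e}_1+\mathbf{e}_{r+2}$ equals $2$. So Lemma \ref{lem:pos} applies, with $d/2$ at the real place.
\end{proof}

\subsection{Distribution of weak Campana points}

\begin{proof}[Proof of Theorem \ref{theo:weak}]
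Take $\lambda_i=1/m_i$. The set $E$ contains the vectors $m_i\mathbf{e}_i$, whose variables we denote by $u_i$. Giving the other elements of $E$ small positive coefficients $z_w$ shows that $M$ is $m$-balanced. As $\rank E=s$, the exponents $a$ and $b$ are as stated. Every $c$ is admissible, and every zero with all $x_i\neq0$ is non-singular.

Local weak Campana points exist at every prime $p$: take a point of $V(\Q_p)$ with non-zero coordinates close to the hyperplane $x_1=0$. Let $\Sigma$ be a finite set of primes containing all those up to a bound depending on $A$ and $m$. For $p\in\Sigma$, let $x^{(p)}\in\Z_p^s$ be a primitive vector representing a local weak Campana point. Let $x^{(\infty)}$ be a real solution of $Ax=0$ with non-zero coordinates and $|x^{(\infty)}|<1$. Let $\Omega_p$ be any compact open neighbourhood of $x^{(p)}$, let $\Omega_p=\Z_p^s$ for $p\notin\Sigma$, and suppose that $W(x^{(\infty)})>0$. By Theorem \ref{theo:dist}, both weak approximation and $C>0$ follow if we find one $c$ with $C_c>0$.

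Let $c^0\in\Z_0^s$ have the signs of $x^{(\infty)}$. Let $v_p(c^0)=v_p(x^{(p)})$ for those $p\in\Sigma$ for which this vector is not in $E$, and $v_p(c^0)=0$ for all other $p$. For $p\in\Sigma$ we can write $x^{(p)}=\epsilon^{(p)}c^0(d^{(p)})^E$, where $d^{(p)}\in\cD_p^*(c^0)$ and $\epsilon^{(p)}$ is a vector of units. By Dirichlet's theorem there are distinct primes $l_1,\ldots,l_s\notin\Sigma$ such that $\epsilon_i^{(p)}/l_i$ is an $m_i$-th power in $\Z_p^\times$ for all $i$ and all $p\in\Sigma$. Put
$$c_i=c_i^0\,l_i^{m_i+1}.$$
Then $c\in\mathcal{C}$. After multiplying each $u_i$ by a unit, we have $x^{(p)}=c\,(d^{(p)})^E$. This gives the required zero at each $p\in\Sigma$. At the real place we solve $x^{(\infty)}_i=c_iu_i^{m_i}$ and set the other variables equal to $1$.

For $p\notin\Sigma$ we again set the other variables equal to $1$, and solve $\sum c_iu_i^{m_i}a_i=0$ in units. The number $s'$ of indices with $p\nmid c_i$ is at least $s-1$. A non-zero vector of $\mathbf{F}_p^R$ is orthogonal to at most $R-1$ of the $a_i$. By the standard bound for Gauss sums, the number of solutions modulo $p$ in these $s'$ unit variables is
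$$p^{-R}(p-1)^{s'}+O\bigl(p^{R-1+(s'-R+1)/2}\bigr),$$
with an implied constant depending only on $s$ and $m$. Since $s'\geq3R$, this is positive for $p\notin\Sigma$. By Hensel's lemma the solutions lift to $\Z_p$. Lemma \ref{lem:pos} now gives $C_c>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} D. Abramovich and A. V\'arilly-Alvarado, Campana points, Vojta's conjecture, and level structures on semistable abelian varieties, \emph{J. Th\'eor. Nombres Bordeaux} 30 (2018).
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021).
\bibitem{BBK} F. Balestrieri, J. Brandes, M. Kaesberg, J. Ortmann, M. Pieropan and R. Winter, Campana points on diagonal hypersurfaces, arXiv:2302.08164.
\bibitem{BD} C. Bernert and Y. Diao, Sums of three and four squarefull numbers, arXiv:2612.27163.
\bibitem{Bi} B. J. Birch, Forms in many variables, \emph{Proc. Roy. Soc. London Ser. A} 265 (1962).
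\bibitem{BBDG} V. Blomer, J. Br\"udern, U. Derenthal and G. Gagliardi, The Manin--Peyre conjecture for smooth spherical Fano varieties of semisimple rank one, \emph{Forum Math. Sigma} 12 (2024).
\bibitem{dlB} R. de la Bret\`eche, R\'epartition des points rationnels sur la cubique de Segre, \emph{Proc. London Math. Soc.} 95 (2007).
\bibitem{BY} T. D. Browning and S. Yamagishi, Arithmetic of higher-dimensional orbifolds and a mixed Waring problem, \emph{Math. Z.} 299 (2021).
\bibitem{Fi} H. Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992).
\bibitem{GoT} A. J. Goldman and A. W. Tucker, Theory of linear programming, in \emph{Linear inequalities and related systems}, Ann. of Math. Stud. 38, 1956.
\bibitem{GT} B. Green and T. Tao, The quantitative behaviour of polynomial orbits on nilmanifolds, \emph{Ann. of Math.} 175 (2012).
\bibitem{Mo} B. Moerman, Manin's conjecture for $\mathcal{M}$-points, arXiv:2512.07654.
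\bibitem{Mo2} B. Moerman, $\mathcal{M}$-points of bounded height on toric varieties, arXiv:2512.16746.
\bibitem{PSTV} M. Pieropan, A. Smeets, S. Tanimoto and A. V\'arilly-Alvarado, Campana points of bounded height on vector group compactifications, \emph{Proc. London Math. Soc.} 123 (2021).
\bibitem{Sh} A. Shute, Sums of four squareful numbers, arXiv:2104.06966.
\bibitem{St} S. Streeter, Campana points and powerful values of norm forms, \emph{Math. Z.} 301 (2022).
\bibitem{VV} K. Van Valckenborgh, Squareful numbers in hyperplanes, \emph{Algebra Number Theory} 6 (2012).
\bibitem{VW} R. C. Vaughan and T. D. Wooley, On a certain nonary cubic form and related equations, \emph{Duke Math. J.} 80 (1995).
\end{thebibliography}

\end{document}
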